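\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{question}{Question}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}

\title[Irreducibility of induced modules]
{Irreducibility of induced modules for $\gl_n$ in positive characteristic}
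\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Reduced enveloping algebra, parabolic induction, Azumaya locus}
\subjclass[2020]{17B50, 17B10, 17B08}

\begin{document}

\begin{abstract}
We determine, in every positive characteristic and for every $p$-character,
which one-dimensional modules over a parabolic subalgebra of $\gl_n$ remain
simple after induction. This answers a question of Friedlander and Parshall
for these modules. For nilpotent $p$-characters, it also answers the question
for all inducing modules of minimal dimension.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\g$ be the Lie algebra of a reductive group over an algebraically closed
field of characteristic $p>0$, and let $U_\chi(\g)$ be the reduced enveloping
algebra at $\chi\in\g^*$. Weisfeiler and Kac (\cite{WK71}, see also
\cite{FP88}) showed that parabolic induction preserves simplicity when the
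Levi factor is the centralizer of the semisimple part of $\chi$. This gives no
information for nilpotent $\chi$, and Friedlander and Parshall raised the
general problem.

\begin{question}[\cite{FP90}]
Let $\p$ be a parabolic subalgebra whose nilradical is killed by $\chi$, and
let $L$ be a simple $U_\chi(\p)$-module. When is
$U_\chi(\g)\otimes_{U_\chi(\p)}L$ simple?
\end{question}

Several cases are known. If $\p$ is a Borel subalgebra, simplicity is governed
by the smooth locus of the center of $U(\g)$ (\cite{BG97,BG01}). If $\dim L=1$
and the orbit of $\chi$ has the largest possible dimension, simplicity follows
from Premet's theorem (\cite{Pr95}). Goodwin and Topley proved that, for
$\gl_n$, every module of minimal dimension arises in this way (\cite{GT19}).
The case where $\chi$ also kills the opposite nilradical is studied in
\cite{Zh}, and $\mathfrak{sl}_4$ with $\chi$ of standard Levi form in
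\cite{LSY15}.

Here we answer the question completely for $\g=\gl_n$ and $\dim L=1$, with no
restriction on $p$, $\p$, $\chi$ or the central character
(Theorem~\ref{th:main}). The criterion compares the Jordan type of $\chi$ with
the block sizes of $\p$ and the shifted weight of $L$. For example, suppose
that $\p$ has $r$ blocks of size $m$, all with the same shifted weight, and
that $\chi$ is nilpotent. Then the induced module is simple if and only if
$\chi$ has at most $m+1$ Jordan blocks, or at least $m-1$ Jordan blocks of
size $r$. For nilpotent $\chi$ we deduce the answer for all $L$ of minimal
dimension, and for the restricted modules $L$ with highest weight in the
lowest alcove (Corollaries~\ref{cor:min} and~\ref{cor:alcove}). We do not
settle the question for arbitrary $L$, nor for the other types.

Simplicity turns out to be equivalent to the smoothness of a deformation of a
nilpotent orbit closure, taken modulo the permutations of identical blocks.
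This extends the theorem of Brown and Goodearl for $\gl_n$ from the Borel
subalgebra to all parabolic subalgebras. The intertwiners between different
orderings of the blocks make the relevant quotient of $U(\g)$ descend along
these permutations, and a purity argument then shows that it is Azumaya over
the smooth points. For the converse, we use the symmetry that the centralizer
of $\chi$ imposes on the character of a simple module.

\section{Reduced enveloping algebras}

This section fixes notation and records the facts on induced modules that we
need. A general reference is \cite{Ja98}. The field $\kk$ is algebraically
closed of characteristic $p>0$.

\subsection{Induced modules}
Set $V=\kk^n$, $G=GL(V)$, $\g=\gl(V)$ and $U=U(\g)$. We identify $x\in\g$ with
the linear form $y\mapsto\tr(xy)$. For a restricted subalgebra
$\mathfrak h\subset\g$, let $U_x(\mathfrak h)$ be the quotient of
$U(\mathfrak h)$ by the relations $y^p-y^{[p]}=\tr(xy)^p$.

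Let $\bn=(n_1,\dots,n_r)$ be positive integers with sum $n$. We call the
indices $1,\dots,r$ \emph{blocks}, and set
$$d=\sum_{a<b}n_an_b.$$
A flag of type $\bn$ is a chain $F=(0=F_0\subset\dots\subset F_r=V)$ with
$\dim F_a/F_{a-1}=n_a$. Let $\p_F$ be its stabilizer in $\g$, and let
$\tr_a(y)$ be the trace of $y\in\p_F$ on $F_a/F_{a-1}$. The one-dimensional
$\p_F$-modules are the modules $\kk_s$ $(s\in\kk^r)$ given by
$$\lambda_s(y)=\sum_{a}(s_a+n_1+\dots+n_{a-1})\tr_a(y).$$
We call $s$ the \emph{shifted weight}. Define $c=c(s)\in\kk^r$ by
$c_a^p=s_a^p-s_a$. Then $\kk_s$ is a $U_x(\p_F)$-module if and only if
$\tr(xy)=\sum_ac_a\tr_a(y)$ on $\p_F$, that is,
\begin{equation}\label{eq:adapted}
(x-c_a)F_a\subset F_{a-1}\qquad(1\le a\le r).
\end{equation}
When \eqref{eq:adapted} holds, we say that $F$ is \emph{adapted} to $(x,c)$,
and we set
$$Z(F,x,s)=U_x(\g)\otimes_{U_x(\p_F)}\kk_s.$$
This module has dimension $p^d$.

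By Premet's theorem (\cite{Pr95}, \cite[\S7]{Ja98}), the dimension of a
finite-dimensional $U_x(\g)$-module is divisible by $p^{(\dim G\cdot x)/2}$.
Therefore
\begin{equation}\label{eq:Premet}
\text{$Z(F,x,s)$ is simple if $\dim G\cdot x=2d$.}
\end{equation}

\subsection{Intertwiners}
We call $c$ \emph{generic} if its entries are distinct, and we call $s$
generic if $c(s)$ is. If $c$ is generic and $(x,c)$ has an adapted flag, then
$x$ is semisimple with eigenspaces $V_a$ of dimension $n_a$. In this case each
ordering of the blocks determines exactly one adapted flag.

\begin{lemma}\label{lem:generic}
Let $s$ be generic and $w\in\sym_r$. Let $F$ and $F'$ be flags of types $\bn$
and $w\bn$ adapted to $(x,c)$ and $(x,wc)$, respectively. Then
$Z(F,x,s)\simeq Z(F',x,ws)$.
\end{lemma}

\begin{proof}
We may assume that $w=(a,a+1)$. Both modules are simple by \eqref{eq:Premet},
so it suffices to find a non-zero homomorphism. Let $y_1,\dots,y_N$ be a basis
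of the abelian subalgebra $\mathfrak m=\Hom(V_a,V_{a+1})$. The vector
$$v=y_1^{p-1}\cdots y_N^{p-1}\otimes1\in Z(F,x,s)$$
is non-zero. It is killed by $\mathfrak m$ and by the nilradical of
$\p_F+\p_{F'}$. The Levi factor $\bigoplus_b\gl(V_b)$ acts on it by
$$\lambda_s+(p-1)(n_a\tr_{a+1}-n_{a+1}\tr_a).$$
Hence $\kk v$ is the $\p_{F'}$-module $\kk_{ws}$.
\end{proof}

\section{Deformations of nilpotent orbit closures}

We now describe the variety of the pairs $(x,c)$ that occur above, and its
quotients by permutations of the blocks.

\subsection{The variety $Y$}
Let $\tY$ be the variety of triples $(F,x,c)$ satisfying \eqref{eq:adapted}.
It is a vector bundle over the variety of flags of type $\bn$, and
$\dim\tY=2d+r$. Its image
$$Y\subset\g\times\kk^r$$
is closed and irreducible. The map $\tY\to Y$ is proper, and it is an
isomorphism over the pairs with generic $c$. Since $Y$ is the closure of the
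set of these pairs, it does not depend on the ordering of the blocks.

Let $(x,c)\in\g\times\kk^r$ and $\gamma\in\kk$. List the blocks $a$ with
$c_a=\gamma$ by decreasing size, and let
$\pi=(\pi_1\ge\dots\ge\pi_l)$ be their sizes. Define a partition $\sigma$ by
$$\sigma_j=\dim\Ker(x-\gamma)^j-\dim\Ker(x-\gamma)^{j-1}.$$
Thus $\sigma_j$ counts the Jordan blocks of size at least $j$ with eigenvalue
$\gamma$. We omit $\gamma$ from the notation.

\begin{lemma}\label{lem:dom}
We have $(x,c)\in Y$ if and only if, for every $\gamma$, the partitions
$\sigma$ and $\pi$ have the same size and $\sigma\ge\pi$ in the dominance
order.
\end{lemma}

\begin{proof}
An adapted flag induces adapted flags on the generalized eigenspaces, and
conversely such flags can be concatenated. Hence we may assume that $c=0$ and
$\bn=\pi$. Let $O$ be the nilpotent orbit on which $\sigma=\pi$. It has
dimension $2d$, and each $x\in O$ has the unique adapted flag
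$F_j=\Ker x^j$. The subvariety $\{c=0\}$ of $\tY$ is irreducible of dimension
$2d$, so it maps birationally onto $\overline O$. The assertion is now the
usual description of the closure order on nilpotent orbits.
\end{proof}

Closures of nilpotent orbits in $\gl_n$ are normal and Cohen--Macaulay in
every characteristic (\cite{Do90,MK92}). This has the following standard
consequence.

\begin{prop}\label{prop:CM}
We have $\kk[Y]=\kk[\tY]$. This ring is Cohen--Macaulay, and it is free over
$\kk[c_1,\dots,c_r]$.
\end{prop}

\begin{proof}
Assume first that $n_1\ge\dots\ge n_r$. Let $R_j$ be the ring of functions on
the subbundle $\{c_{j+1}=\dots=c_r=0\}$ of $\tY$, graded by dilation. By the
preceding proof and normality, $R_0=\kk[\overline O]$. The element $c_j$ is
not a zero divisor in $R_j$, and it generates the kernel of
$R_j\to R_{j-1}$. By induction on $j$ and on the degree, the map
$\kk[\g\times\kk^r]\to R_j$ is surjective. Hence $\kk[\tY]=\kk[Y]$, and
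$c_r,\dots,c_1$ is a homogeneous regular sequence with quotient
$\kk[\overline O]$. This proves the assertions for this ordering, and shows
that $Y$ is normal. For any other ordering, $\kk[\tY]=\kk[Y]$ because
$\tY\to Y$ is proper and birational.
\end{proof}

\subsection{Quotients by Young subgroups}
Let $\{1,\dots,r\}=I_1\sqcup\dots\sqcup I_h$ and set $W=\prod_t\sym(I_t)$.
This group acts on the polynomial ring $S=\kk[z_1,\dots,z_r]$. The following
form of descent by divided differences is well known (cf.\ \cite{De73,Lo17}).

\begin{lemma}\label{lem:descent}
Let $E$ be a vector space with trivial $W$-action, and let $N$ be the quotient
of $E\otimes S$ by a $W$-stable $S$-submodule. If $N$ is torsion-free over
$S$, then $S\otimes_{S^W}N^W\to N$ is bijective, and $N^W$ is the image of
$E\otimes S^W$.
\end{lemma}

\begin{proof}
For a transposition $(a,b)\in W$, the operator $(z_a-z_b)^{-1}(1-(a,b))$
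preserves $E\otimes S$. It passes to $N$ because $N$ is torsion-free. Together
with $S$, these operators generate the nil-Hecke algebra $H$. In every
characteristic, $S$ is free of rank $|W|$ over $S^W$ and $H=\End_{S^W}(S)$.
Since $\Hom_H(S,N)=N^W$, both assertions follow from the Morita equivalence
between $H$ and $S^W$.
\end{proof}

\begin{definition}
Let $(x,c)\in Y$ and $\gamma\in\kk$. Let $[i,j]\sub\!set[1,l]$ be an interval on
which $\pi$ has a constant value $m$. We call it \emph{small} if
\begin{enumerate}[{\rm(i)}]
\item $\sigma_i+\dots+\sigma_j=(j-i+1)m$,
\item $\sigma_i\le m+1$ or $\sigma_j\ge m-1$.
\end{enumerate}
A maximal interval on which $\pi$ is constant is called a \emph{run}.
\end{definition}

Conditions (i) and (ii) say that $(\sigma_i-m,\dots,\sigma_j-m)$ is a small
weight in the sense of Broer (\cite{Br95}).

\begin{prop}\label{prop:smooth}
Let $(x,c)\in Y$, and assume that $n_a$ and $c_a$ are constant on each $I_t$.
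Assume that, for every $\gamma$, the blocks with $c_a=\gamma$ can be listed by
decreasing size so that each $I_t$ among them is a small interval. Then $Y/W$
is smooth at the image of $(x,c)$.
\end{prop}

We postpone the proof to Section~\ref{sec:proof}.

\section{Irreducibility of induced modules}

We first reduce the necessary conditions for simplicity to the case of two
blocks. We then derive a sufficient condition from smoothness, and show that
the two agree.

\subsection{Necessary conditions}

\begin{lemma}\label{lem:indep}
The composition factors of $Z(F,x,s)$ do not depend on the adapted flag $F$.
They are also unchanged when $(\bn,s)$ is replaced by $(w\bn,ws)$ for
$w\in\sym_r$.
\end{lemma}

\begin{proof}
Write $s_a=t_a^p$, so that $c_a=t_a^p-t_a$. Let $\tY_1\to Y_1$ be obtained
from $\tY\to Y$ by the finite flat base change $t\mapsto c$. The variety
$\tY_1$ is an affine bundle over the product of the flag variety and $\kk^r$.
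Hence $\tY_1$ and $Y_1$ are irreducible. By Proposition~\ref{prop:CM},
$\kk[\tY_1]=\kk[Y_1]$.

Fix $u\in U$. Locally on $\tY_1$, the matrix of $u$ in a PBW basis of
$Z(F,x,s)$ has regular entries. The coefficients of its characteristic
polynomial are therefore regular functions on $\tY_1$, hence on $Y_1$. By
Lemma~\ref{lem:generic}, the functions obtained from two orderings of the
blocks agree on a dense subset of $Y_1$, hence everywhere. The
Brauer--Nesbitt theorem completes the proof.
\end{proof}

\begin{lemma}\label{lem:two}
Assume that $r=2$ and $c_1=c_2$, and that $e=x-c_1$ has rank
$\rho<\min(n_1,n_2)$. If $Z=Z(F,x,s)$ is simple, then $n_1=n_2=\rho+1$ and
$s_1=s_2$.
\end{lemma}

\begin{proof}
Choose decompositions
$$F_1=\Img e\oplus E_1,\qquad \Ker e=F_1\oplus E_2,\qquad V=\Ker e\oplus E_3.$$
Then $\dim E_a=n_a-\rho>0$ for $a=1,2$. The group $H=GL(E_1\oplus E_2)$,
acting trivially on $\Img e\oplus E_3$, centralizes $x$. Choose bases of $E_1$
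and $E_2$. Let $T\subset H$ be the diagonal torus, with coordinate characters
$\eps_i$.

The torus $T$ acts on $Z$ by $t(u\otimes1)=\Ad(t)u\otimes1$. We obtain a
grading $Z=\bigoplus_\mu Z_\mu$ by the characters of $T$, and
$y\in\operatorname{Lie}T$ acts on $Z_\mu$ by $\mu(y)+\lambda_s(y)$. The
character of $Z$ is
$$\prod_\alpha\bigl(1+e^\alpha+\dots+e^{(p-1)\alpha}\bigr),$$
where $\alpha$ runs over the weights of $\g/\p_F=\Hom(F_1,V/F_1)$. Regard the
weights of $Z$, with multiplicities, as a distribution on the rational span of
the $\eps_i$. Its mean and covariance are
\begin{equation}\label{eq:moments}
\beta=\frac{p-1}{2}\sum_\alpha\alpha
\qquad\text{and}\qquad
\frac{p^2-1}{12}\sum_\alpha\alpha^2.
\end{equation}

The connected group $H$ acts on the finite-dimensional algebra $U_x(\g)$, so
it preserves each maximal ideal. Let $w\in H$ be a permutation matrix. Since
$Z$ is simple, there is a linear automorphism $\phi$ of $Z$ with
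$\phi(uv)=(\Ad(w)u)\phi(v)$. By Schur's lemma, the actions of
$\phi t\phi^{-1}$ and $wtw^{-1}$ differ by a character of $T$. Hence there is
a character $\nu$ such that $\phi(Z_\mu)=Z_{w\mu+\nu}$ for all $\mu$. By
\eqref{eq:moments}, $\sum\alpha^2$ is $w$-invariant and $\nu=\beta-w\beta$.

For $i\ne j$, the coefficient of $\eps_i\eps_j$ in $\sum\alpha^2$ is $0$ if
the two basis vectors lie in the same $E_a$, and is $-2$ otherwise. Invariance
under all permutations forces $\dim E_1=\dim E_2=1$. Thus
$n_1=n_2=m$, where $m=\rho+1$.

Now $\sum\alpha=m(\eps_2-\eps_1)$. For the transposition $w$ we get
$\nu=(p-1)m(\eps_2-\eps_1)$. Let $y_1,y_2\in\operatorname{Lie}T$ be the
diagonal matrix units, and let $\mu=\mu_1\eps_1+\mu_2\eps_2$ be a weight of
$Z$. Then $y_1$ acts on $Z_\mu$ by $\mu_1+s_1$, while $y_2=\Ad(w)y_1$ acts on
$Z_{w\mu+\nu}$ by $\mu_1+(p-1)m+(s_2+m)$. These scalars are equal in $\kk$, so
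$s_1=s_2$.
\end{proof}

\begin{corollary}\label{cor:pair}
Assume that $Z(F,x,s)$ is simple. Let $a\ne b$ be blocks with $c_a=c_b$ and
$n_a\ge n_b$, and let $1\le k\le n_b$. Suppose that the condition of
Lemma~\ref{lem:dom} still holds when $n_a,n_b$ are replaced by
$n_a+k,n_b-k$. Then $k=1$, $n_a=n_b$ and $s_a=s_b$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:indep}, we may assume that $(a,b)=(1,2)$, and we may choose
the adapted flag $F$ freely. By Lemma~\ref{lem:dom}, there is an adapted flag
$F'$ of type $(n_1+k,n_2-k,n_3,\dots,n_r)$, where a step of dimension zero is
allowed. The restriction $e$ of $x-c_1$ to $F'_2$ has square zero and rank at
most $n_2-k$. Choose $F_1$ of dimension $n_1$ with
$\Img e\subset F_1\subset\Ker e$, and set $F_j=F'_j$ for $j\ge2$.

Let $\mathfrak q$ be the stabilizer of $F_2\subset\dots\subset F_r$. Induction
is transitive, exact and faithful, so
$U_x(\mathfrak q)\otimes_{U_x(\p_F)}\kk_s$ is simple. The kernel of
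$\mathfrak q\to\gl(F_2)$ acts on this module by scalars. Hence
Lemma~\ref{lem:two} applies to it as a $\gl(F_2)$-module.
\end{proof}

\subsection{Sufficient conditions}
In this subsection we also regard $s_1,\dots,s_r$ as indeterminates, and set
$S=\kk[s_1,\dots,s_r]$. Each $Z(F,x,s)$ is a $U\otimes S$-module, with $S$
acting by evaluation at $s$. Let $J$ be the common annihilator of these
modules, for the fixed type $\bn$, and set
$$A=(U\otimes S)/J.$$
We filter $A$ by placing $\g$ and the $s_a$ in degree one. The next lemma
follows the argument used by Borho and Brylinski in characteristic zero
(\cite{BB82}).

\begin{lemma}\label{lem:A}
\begin{enumerate}[{\rm(i)}]
\item The ideal $J$ is the common annihilator of the $Z(F,x,s)$ with generic
$s$. It is stable under every permutation of the $s_a$ that fixes $\bn$.
\item We have $\gr A=\kk[Y]$, the symbol of $s_a$ being $c_a$. In particular,
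$A$ is free over $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a flag $F$, with stabilizer $P\subset G$ and opposite nilradical
$\mathfrak u^-$. Set $\p'=\bigcap_a\Ker\tr_a$. Identifying $U(\p_F/\p')$ with
$S$ by $y\mapsto\lambda_s(y)$, we obtain a $U\otimes S$-module
$$M=U/U\p'\simeq U(\mathfrak u^-)\otimes S,$$
on which $P$ acts by conjugation. Define
$$\Phi\colon U\otimes S\to\operatorname{ind}_P^GM,\qquad
\Phi(u)(g)=(\Ad(g^{-1})u)\cdot1.$$
Its kernel is a $G$-stable left ideal. It is therefore stable under
$\operatorname{ad}\g$, and hence two-sided. Thus $\Ker\Phi$ is the common
annihilator of the $G$-conjugates of $M$.

The module $M$ is free over the tensor product of $S$ with the $p$-center of
$U(\mathfrak u^-)$. Its fibers over this polynomial ring are the modules
$Z(F,x,s)$, and the points with generic $s$ are dense. It follows that
$J=\Ker\Phi$, and that generic $s$ suffice to define $J$. The remaining
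assertion of (i) follows from Lemma~\ref{lem:generic}.

We have $\gr M=\kk[\p'^{\perp}]$ and $\tY=G\times^P\p'^{\perp}$. Hence
$\gr(\operatorname{ind}_P^GM)$ embeds in $\kk[\tY]$, and $\gr\Phi$ becomes the
natural map $\kk[\g\times\kk^r]\to\kk[\tY]$. This map is surjective by
Proposition~\ref{prop:CM}. So $\Phi$ is surjective on each term of the
filtration, which gives (ii).
\end{proof}

Let $E_{ij}$ be the matrix units. The central element
$\xi_{ij}=E_{ji}^p-E_{ji}^{[p]}$ of $U$ acts on $Z(F,x,s)$ by $x_{ij}^p$. Set
$$\cY=\{(\xi,s)\in\g\times\kk^r\mid(\xi,(s_a^p-s_a)_a)\in Y\},
\qquad C=\kk[\cY].$$
The map $\cY\to Y$ is finite \'etale of degree $p^r$. The variety $\cY$ is
isomorphic to $Y_1$ in the proof of Lemma~\ref{lem:indep}, so it is
irreducible. Since $Y$ is defined over $\mathbb F_p$, the points of $\cY$ are
exactly the points $((x_{ij}^p),s)$ with $(x,c(s))\in Y$. A polynomial in the
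$\xi_{ij}$ and $s_a$ that vanishes on $\cY$ therefore lies in $J$. Thus $A$ is
a $C$-algebra, and $Z(F,x,s)$ is a module over the fiber of $A$ at
$((x_{ij}^p),s)$.

\begin{lemma}\label{lem:MCM}
The algebra $A$ is a finite maximal Cohen--Macaulay $C$-module of rank
$p^{2d}$.
\end{lemma}

\begin{proof}
Choose a homogeneous system of parameters $f_1,\dots,f_{2d+r}$ of $\kk[Y]$
with coefficients in $\mathbb F_p$. By Proposition~\ref{prop:CM}, $\kk[Y]$ is
free over $\kk[f_1,\dots,f_{2d+r}]$, say of rank $N$. Let $B\subset C$ be the
polynomial ring generated by the pull-backs of the $f_i$ to $\cY$. Then $C$ is
free of rank $p^rN$ over $B$.

In $A$, these generators of $B$ have symbols $f_i^p$. By Lemma~\ref{lem:A},
$A$ is free of rank $p^{2d+r}N$ over $B$. The assertion follows.
\end{proof}

The last step in the next proof is the purity argument of Auslander and
Goldman (\cite{AG60}); compare \cite{BG97} for the Borel case.

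\begin{prop}\label{prop:suff}
Let $F$ be adapted to $(x,c(s))$, and let $W$ be a Young subgroup that fixes
$\bn$ and $s$. If $Y/W$ is smooth at the image of $(x,c(s))$, then $Z(F,x,s)$
is simple.
\end{prop}

\begin{proof}
Let $y=((x_{ij}^p),s)\in\cY$. The map $\cY\to Y$ is \'etale and
$W$-equivariant, and $W$ fixes $y$. Hence the completed local rings of $\cY/W$
and $Y/W$ at the images of $y$ are isomorphic. The image of $y$ in $Y$ is the
Frobenius image of $(x,c(s))$, and $Y/W$ is defined over $\mathbb F_p$.
Therefore $C^W$ is regular at the image of $y$.

By Lemma~\ref{lem:A}, we can apply Lemma~\ref{lem:descent} to $A$. We can also
apply it to $C$, which is free over $S$. We obtain
$$A\simeq S\otimes_{S^W}A^W\simeq C\otimes_{C^W}A^W.$$
In particular, $A$ is a direct sum of copies of $A^W$ as a $C^W$-module. By
Lemma~\ref{lem:MCM}, $A^W$ is maximal Cohen--Macaulay over $C^W$, so it is
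free at each regular point. Consequently $y$ belongs to the open set
$\Omega\subset\cY$ on which $A$ is locally free.

On $\Omega$, the fiber of $A$ is a matrix algebra exactly where
$$A\otimes_CA^{\mathrm{op}}\longrightarrow\End_C(A)$$
is bijective. This is a map between vector bundles of the same rank. Hence the
set $D\subset\Omega$ where it fails to be bijective is locally the zero set of
one function.

Let $(\xi,s')\in\Omega$ satisfy $\dim G\cdot\xi=2d$. By \eqref{eq:Premet}, the
fiber of $A$ at this point has a simple module of dimension $p^d$. As the
fiber has dimension $p^{2d}$, it is a matrix algebra. For fixed $s'$, the
remaining $\xi$ lie in finitely many orbits, all of dimension at most $2d-2$.
Thus $D$ has codimension at least two, and so it is empty.

The fiber of $A$ at $y$ is therefore the algebra of $p^d\times p^d$ matrices,
and its $p^d$-dimensional module $Z(F,x,s)$ is simple.
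\end{proof}

\subsection{The criterion}

\begin{theorem}\label{th:main}
Let $s\in\kk^r$, $c=c(s)$ and $x\in\g$, and let $F$ be a flag of type $\bn$
adapted to $(x,c)$. Let $W_s$ be the stabilizer of $(\bn,s)$ in $\sym_r$. Then
the following conditions are equivalent.
\begin{enumerate}[{\rm(a)}]
\item The module $Z(F,x,s)$ is simple.
\item For each eigenvalue of $x$, every run $[i,j]$ is small. Moreover, if
$\sigma_i\ne\pi_i$, then all blocks of that run have the same shifted weight.
\item The variety $Y/W_s$ is smooth at the image of $(x,c)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication (c) $\Rightarrow$ (a) is Proposition~\ref{prop:suff}.

Assume (b). A run $[i,j]$ with $\sigma_i\ne\pi_i$ is a single $W_s$-orbit. On
any other run we have $\sigma=\pi$ throughout, so all its subintervals are
small. List its blocks so that the $W_s$-orbits are intervals. Then
Proposition~\ref{prop:smooth} gives (c).

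Assume (a), and fix an eigenvalue. Set $v_j=\sum_{i\le j}(\sigma_i-\pi_i)$. By
Lemma~\ref{lem:dom}, $v_j\ge0$ and $v_0=v_l=0$. Suppose that $i<j$ and
$k\ge1$ satisfy
\begin{equation}\label{eq:v}
v_{i-1}=v_j=0,\qquad v_i,\dots,v_{j-1}\ge k.
\end{equation}
Then $\sigma_i\ge\pi_i+k$ and $0\le\sigma_j\le\pi_j-k$. If $i>1$, then
$v_{i-2}\ge0$ gives $\pi_{i-1}\ge\sigma_{i-1}\ge\pi_i+k$. If $j<l$, then
$v_{j+1}\ge0$ gives $\pi_{j+1}\le\sigma_{j+1}\le\pi_j-k$. Hence, replacing
$\pi_i,\pi_j$ by $\pi_i+k,\pi_j-k$, we again get a partition. It is dominated
by $\sigma$ because of \eqref{eq:v}. Corollary~\ref{cor:pair} now shows that
\begin{equation}\label{eq:concl}
\parbox{0.8\textwidth}{$k=1$, $\pi_i=\pi_j$, and the $i$-th and $j$-th blocks
of the list have the same shifted weight.}
\end{equation}

Each index $u$ with $v_u>0$ satisfies $i\le u<j$ for some $i,j$ as in
\eqref{eq:v} with $k=1$. By \eqref{eq:concl}, $\pi_u=\pi_{u+1}$. Thus $v$
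vanishes at the end of each run, and every run satisfies condition (i) in the
definition of a small interval.

Let $[i,j]$ be a run with value $m$ and $\sigma_i\ne m$. Then $i<j$, and both
$v_i=\sigma_i-m$ and $v_{j-1}=m-\sigma_j$ are positive. The sequence $v$ is
concave on $[i-1,j]$. Hence \eqref{eq:v} holds with
$k=\min(\sigma_i-m,m-\sigma_j)$. By \eqref{eq:concl} we have $k=1$, which is
condition (ii). Finally, the blocks of the run may be listed in any order, so
\eqref{eq:concl} shows that their shifted weights all coincide. This
proves (b).
\end{proof}

Since $\dim G\cdot x=2d$ exactly when $\sigma=\pi$ for every eigenvalue, we
obtain a converse to \eqref{eq:Premet}.

\begin{corollary}\label{cor:distinct}
If the pairs $(n_a,s_a)$ are distinct, then $Z(F,x,s)$ is simple if and only
if $\dim G\cdot x=2d$.
\end{corollary}

Call a $U_x(\g)$-module \emph{minimal} if its dimension is
$p^{(\dim G\cdot x)/2}$, and similarly for Levi subalgebras. For nilpotent
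$x$, every minimal module is induced from a one-dimensional module over a
parabolic subalgebra (\cite{GT19}).

\begin{corollary}\label{cor:min}
Let $\mathfrak q$ be a parabolic subalgebra and let $x\in\mathfrak q$ be
nilpotent. Let $L$ be a minimal module over the Levi quotient of
$\mathfrak q$, with $p$-character given by $x$. Then
$L\simeq U_x(\mathfrak q)\otimes_{U_x(\p_F)}\kk_s$ for some
$\p_F\subset\mathfrak q$ and some $s$. For any such $F$ and $s$, the module
$U_x(\g)\otimes_{U_x(\mathfrak q)}L$ is simple if and only if
Theorem~\ref{th:main}~{\rm(b)} holds.
\end{corollary}

\begin{proof}
By Premet's theorem, $L$ is simple and is an outer tensor product of minimal
modules over general linear Lie algebras. Apply \cite{GT19} to each factor,
and use the transitivity of induction.
\end{proof}

For the last corollary, let $F$ be a coordinate flag, so that $\p_F$ contains
the upper triangular matrices. Let $L(\lambda)$ be the simple rational module
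of highest weight $\lambda$ over the Levi subgroup.

\begin{corollary}\label{cor:alcove}
Let $x$ lie in the nilradical of $\p_F$. Let
$\lambda_1\ge\dots\ge\lambda_n$ be integers with
$\lambda_1-\lambda_n+n-1<p$. Then $U_x(\g)\otimes_{U_x(\p_F)}L(\lambda)$ is
simple if and only if $\dim G\cdot x=2d$.
\end{corollary}

\begin{proof}
We have $p\ge n$. For $\lambda=0$, the shifted weights
$s_a=-(n_1+\dots+n_{a-1})$ are distinct, and Corollary~\ref{cor:distinct}
applies.

In general, $0$ and $\lambda$ lie in the same alcove. Hence the translation
functor $T_0^\lambda$ is an equivalence between the categories of
$U_x(\g)$-modules with the corresponding generalized central characters
(\cite[\S11]{Ja98}). It is defined by tensoring with the simple $G$-module $E$
of highest weight $\lambda$ and projecting. The tensor product of $E$ with the
module induced from $L(0)$ is filtered by the modules induced from the Levi
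composition factors $L(\nu)$ of $E$. By \cite[II.7.7]{Ja03}, the only weight
of $E$ with the same central character as $\lambda$ is $\lambda$ itself. Thus
$T_0^\lambda$ takes the module induced from $L(0)$ to the module induced from
$L(\lambda)$.
\end{proof}

\section{Proof of Proposition~\ref{prop:smooth}}\label{sec:proof}

Set $X=Y/W$ and $r_t=|I_t|$, and let $m_t$ be the size of the blocks in $I_t$.
Let $T$ be an indeterminate, and encode the $W$-orbit of $c$ by the
polynomials $f_t=\prod_{a\in I_t}(T-c_a)$. By Proposition~\ref{prop:CM} and
Lemma~\ref{lem:descent}, $\kk[X]$ is generated by the entries of $x$ and the
coefficients of the $f_t$. Hence $X$ is the reduced closure of the set of
tuples $(x,f_1,\dots,f_h)$ such that $f_1\cdots f_h$ is separable and
\begin{equation}\label{eq:gentype}
V\simeq\bigoplus_t\bigl(\kk[T]/(f_t)\bigr)^{m_t},
\end{equation}
where $T$ acts by $x$. Let $o\in X$ be the point under consideration.

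A retract of a smooth variety is smooth. It therefore suffices to construct a
morphism $Q\to X$ with a section near $o$ that sends $o$ to a smooth point.
In each case below $Q$ is irreducible. To see that the morphism takes values
in $X$, it is enough to check \eqref{eq:gentype} on a dense subset of $Q$.

We first reduce to $h=1$, by an argument in the spirit of the column removal
of Kraft and Procesi (\cite{KP81}). Suppose that $h>1$. We may assume that
$I_1$ is the first interval in the list for some eigenvalue. By
\eqref{eq:gentype}, $\dim\Ker f_1(x)\ge m_1r_1$ everywhere on $X$. Equality
holds at $o$, since $I_1$ is small. Hence $K=\Ker f_1(x)$ is a subbundle of
the trivial bundle $V$ near $o$.

Let $X'$ and $X''$ be the varieties attached to $I_1$ and to $I_2,\dots,I_h$,
on vector spaces $V'$ and $V''$ with $V=V'\oplus V''$. Consider
$$G\times X'\times X''\times\Hom(V'',V')\to X,\qquad
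(g,x',x'',b)\mapsto g\begin{pmatrix}x'&b\\0&x''\end{pmatrix}g^{-1},$$
where the polynomials $f_t$ are carried along. A local frame of $V$ that
begins with a frame of $K$ gives a section near $o$. Indeed, the operators on
$K$ and $V/K$ define points of $X'$ and $X''$ generically, and hence
everywhere. At $o$, and for the eigenvalue in question, their partitions are
$(\sigma_1,\dots,\sigma_{r_1})$ and $(\sigma_{r_1+1},\sigma_{r_1+2},\dots)$.
The partitions of $V/K$ for the other eigenvalues are those of $V$. Thus both
points satisfy the hypothesis of the proposition, and induction on $h$ reduces
us to $h=1$.

From now on, $n=mr$ and $X$ consists of pairs $(x,f)$ with $\deg f=r$. On all
of $X$ we have
$$f(x)=0,\qquad\det(T-x)=f^m.$$
At $o$ we have $f=(T-\gamma)^r$, and $\sigma_r\ge m-1$ or $\sigma_1\le m+1$.
Set $R_f=\kk[T]/(f)$.

Suppose first that $\sigma_r\ge m-1$. At $o$, the operator $x$ has at least
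$m-1$ Jordan blocks of size $r$. So there are vectors $u_1,\dots,u_{m-1}$ and
linear forms $\phi_1,\dots,\phi_{m-1}$ such that the square matrix
$$\bigl(\phi_j(x^{i+i'}u_{j'})\bigr)_{(i,j),(i',j')}
\qquad(0\le i,i'<r,\ 1\le j,j'<m)$$
is invertible at $o$, and hence near $o$. Let $K$ be the span of the
$x^iu_j$, and let $K'$ be the common kernel of the $\phi_j\circ x^i$. Near
$o$, these are complementary subbundles, and both are $x$-stable because
$f(x)=0$. We have $K\simeq R_f^{m-1}$, so the characteristic polynomial of $x$
on $K'$ is $f$. Denote by $C_f$ the companion matrix of $f$. A local frame of
$K'$ now gives a section of
$$G\times\gl_r\to X,\qquad
(g,y)\mapsto\bigl(g(C_f^{\oplus(m-1)}\oplus y)g^{-1},\,f\bigr),
\quad f=\det(T-y).$$
Hence $X$ is smooth at $o$.

Suppose next that $\sigma_1\le m+1$. The coefficient of $T^{r-1}$ in a product
defines a perfect symmetric pairing on $R_f$ for which $T$ is self-adjoint. It
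depends regularly on $f$. We extend it to $R_f^{m+1}$.

Let $Q_0$ be the variety of tuples $(y,w_0,\dots,w_m)$, where $y\in\gl_r$ and
the vectors $w_j$ generate $\kk^r$ over $\kk[y]$. It is open in a vector
space. For such a tuple, set $f=\det(T-y)$. Let $N\subset R_f^{m+1}$ be the
orthogonal complement of the kernel of the surjection $R_f^{m+1}\to\kk^r$
given by the $w_j$. The quotients $R_f^{m+1}/N$ form a vector bundle of rank
$mr$ on $Q_0$. Let $Q$ be its frame bundle, which is smooth and irreducible.
When $f$ is separable, we have $N\simeq R_f$ and $R_f^{m+1}/N\simeq R_f^m$.
The action of $T$ on the quotient therefore defines a morphism $Q\to X$.

At $o$, the $\kk[T]$-module $V$ is generated by $m+1$ vectors. Near $o$, the
same vectors give a surjection $R_f^{m+1}\to V$. Its kernel $N$ is a subbundle
of rank $r$ on which $T$ has characteristic polynomial $f$. The operator $T$
then has characteristic polynomial $f$ on $R_f^{m+1}/N^\perp\simeq N^*$ as
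well. Choose a local frame of this last bundle. Let $y$ be the matrix of $T$
in this frame, and let the $w_j$ be the images of the standard generators.
Together with the isomorphism $R_f^{m+1}/N\simeq V$, these data give a section
of $Q\to X$ near $o$. Hence $X$ is smooth at $o$ in this case too. \qed

\end{document}
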